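\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mw}{m_{\mathrm{W}}}
\newcommand{\mr}{m_{\mathrm{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Raise}{\textsc{Raise}}

\title{Optimal Multicast Clos Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A three-stage Clos network joins $r$ input switches to $r$ output switches,
each with $n$ ports, through $m$ middle switches. The number of middle
switches needed to carry arbitrary multicast traffic has been studied since
1972. The best asymptotic upper bound has been the
$O(n\log r/\log\log r)$ of Yang and Masson (1991), and a matching lower bound
was known only for particular routing strategies.

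We determine this number up to a constant factor for all $n$ and $r$, both
when calls may be rerouted and when they may not. Without rerouting it is
$\Theta(n\min\{n,\log r/\log\log r\})$. Thus no strategy improves the order of
the Yang--Masson bound, although we give one that halves its leading
constant. With rerouting it is $\Theta(n\min\{n,1+\sqrt{\log r/\log n}\})$.
In this case we also find the leading constant when $r=n^a$. It is an
integer-valued step function of $a$, with jumps at $2,8,15,24,\ldots$. In
particular, for $r=n$, the optimum is $(2+o(1))n$.

The lower bound without rerouting comes from a recursive adversary that
accumulates a blocking configuration while keeping few calls alive. The upper
bound with rerouting assigns middle switches to calls without looking at their
destinations, and then repairs the few conflicts that result.
\end{abstract}

\section{Introduction}

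The three-stage network of Clos~\cite{clos} is the standard way to assemble a
large switch from small ones. It was designed for telephone exchanges, and in
folded form it is the leaf-spine fabric of a datacenter. Its cost is
proportional to the number $m$ of middle switches. For point-to-point traffic,
$m=n$ suffices if existing calls may be rerouted, and $m=2n-1$ suffices if
they may not~\cite{clos,benes}. Here $n$ is the number of ports of an outer
switch. Neither bound depends on the number $r$ of outer switches on each
side.

A multicast call has one source and any number of destinations, and it can be
copied at any stage. This creates a conflict. A call that is copied only in
the middle and output stages needs one middle switch with free links to all of
its destinations, and there may be none. A call that is copied in its input
switch can divide its destinations among several middle switches, but it then
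occupies links that the other calls of that input switch need.

The first sufficient conditions for multicast date from
1972~\cite{mj,hwang72}. Yang and Masson~\cite{ym91} showed in 1991 that
$O(n\log r/\log\log r)$ middle switches suffice, even without rerouting. They
later proved this order necessary for several specific routing
strategies~\cite{ym99}. That left open whether some other strategy could
manage with $O(n)$ middle switches, and how much is gained by rerouting. The
general problem is as follows.
\begin{quotation}
\noindent\emph{How many middle switches does a three-stage Clos network need
in order to carry all multicast traffic, if the routing strategy is
unrestricted?}
\end{quotation}
We answer this up to a constant factor for all $n$ and $r$, with and without
rerouting.

\subsection{Our Model and Results}

A network is \emph{rearrangeable} if it can route every set of calls that
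respects the numbers of ports. It is \emph{wide-sense nonblocking} if some
strategy can route calls as they arrive and depart, without ever moving one.
We write $\mr(n,r)$ and $\mw(n,r)$ for the least $m$ with these properties.
Logarithms are natural, and
\[
  \lambda=\lambda(r)=\frac{\log r}{\log\log r}.
\]

\begin{thm}\label{thm:online}
For all $n\ge1$ and $r\ge16$,
\[
  \mw(n,r)=\Theta\bigl(n\min\{n,\lambda\}\bigr).
\]
Moreover, if $r\to\infty$ and $n/\lambda\to\infty$, then
$\left(\frac13-o(1)\right)n\lambda\le\mw(n,r)\le\left(\frac12+o(1)\right)n\lambda$.
\end{thm}

For comparison, the Yang--Masson bound is $(1+o(1))n\lambda$. We do not
determine the leading constant of $\mw$.

\begin{thm}\label{thm:offline}
For all $n,r\ge2$,
\[
  \mr(n,r)=\Theta\left(n\min\left\{n,\;1+\sqrt{\log r/\log n}\right\}\right).
\]
Moreover, fix $a>0$ with $a\ne2$ and $a\ne k^2-1$ for all integers $k\ge3$. If
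$n\to\infty$ and $r=n^{a+o(1)}$, then $\mr(n,r)=(\kappa(a)+o(1))n$, where
\[
  \kappa(a)=\begin{cases}
    2 & \text{if } 0<a<2,\\
    3 & \text{if } 2<a<8,\\
    \lceil\sqrt{a+1}\,\rceil & \text{if } a>8.
  \end{cases}
\]
\end{thm}

The constants in both $\Theta$-bounds are absolute. In the square case $r=n$,
the theorems say that multicast costs asymptotically a factor of two over
point-to-point traffic when calls may be rerouted, and an unbounded factor
when they may not.

\subsection{Techniques}

Think of the middle switches as colors. Calls from one input switch must use
disjoint sets of colors, so in a full input switch a call uses at most $m/n$
colors on average. All our lower bounds begin with this count.

Without rerouting, it suggests a blocking state. Choose $J$ small sets of
colors such that every set of about $m/n$ colors lies in one of them. This is
possible with $J$ roughly $(m/n)^{m/n}$. If each of the sets is completely
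busy at some output switch, then a call to those $J$ switches needs too many
colors. The difficulty is to reach such a state, because the strategy chooses
the colors. Furthermore, a call that receives a useful color at one
destination takes up a port at all the others, and it can only be released as
a whole. Our adversary treats a partly prepared output switch as a token. It
spends $J$ tokens to improve one of them, and the strategy decides which. A
recursion of depth $J$ copes with every sequence of decisions, and it fits in
$O(J^3)$ switches. This is the source of the constant $\frac13$.

Our routing strategy uses about $\lambda/2$ colors to serve all but an
$r^{-1/2-\eps+o(1)}$ fraction of the destinations of a call. The remaining
destinations use a small reserve of colors. The reserve is used so rarely that
fewer than $\sqrt r$ output switches can be crowded with reserve colors. The
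first $\lambda/2$ colors can therefore be chosen to serve all crowded
destinations.

With rerouting, we give each call a list of $k$ colors, independently of its
destinations, and let each output switch find a matching. This takes about
$kn$ colors. For $k\ge3$ the main obstruction is $k+1$ calls with the same
list at one output switch, and it becomes unavoidable at
$r\approx n^{k^2-1}$. If $m/n$ is bounded below $k+1$, a constant fraction of
the calls in a full input switch have at most $k$ colors. This explains why
the leading constant is an integer. For $k=2$ the lists are edges of a graph.
Connected subgraphs with two cycles then become unavoidable earlier than
triple edges, which moves that jump from $a=3$ to $a=2$.

\subsection{Related work}

\textbf{Rearrangeable multicast networks:}
The early conditions of Masson and Jordan~\cite{mj} and Hwang~\cite{hwang72}
were improved by Kirkpatrick, Klawe and Pippenger~\cite{kkp}, who treated
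routing as a coloring problem and obtained bounds within a logarithmic factor
of $n$. To our knowledge, no $O(n)$ bound was known for $r=n$. Conditions
aimed at practical leaf-spine networks appear in~\cite{shimizu}, and
Hwang~\cite{survey} surveys the area.

\textbf{Nonblocking multicast networks:}
Yang and Masson~\cite{ym91} cover the destinations of each call with at most
$x$ middle switches, which is possible when $m>(n-1)(x+r^{1/x})$. Our strategy
refines this covering approach. The necessary conditions in~\cite{ym99,hl}
concern strictly nonblocking networks, where the existing routes are
arbitrary, or restricted routing strategies. For unrestricted strategies,
Tsai, Wang and Hwang~\cite{twh} showed that $2n-1$ middle switches are needed
for large $r$, already for point-to-point calls.

\textbf{Other architectures:}
Feldman, Friedman and Pippenger~\cite{ffp} build smaller wide-sense
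nonblocking networks from expanding graphs. Yang and Wang~\cite{yw} obtain
$O(N^{3/2})$ crosspoints for $N$ ports by using four stages. Our lower bounds
are specific to the three-stage Clos network.

\textbf{Hashing and pebbling:}
Matching calls to random lists at one output switch is the problem solved by
cuckoo hashing~\cite{pr}. Lemma~\ref{lem:hall} is the usual union bound for
Hall's condition, as in~\cite{fpss}, and Proposition~\ref{prop:two} adapts the
usual count of bicyclic subgraphs. Our extra colors play a role similar to the
stash of~\cite{kmw}. The added difficulty here is that the same lists must
work at all output switches at once. The space accounting for our adversary is
in the spirit of pebbling~\cite{ph}.

\section{Definitions}

The network $C(n,m,r)$ has $r$ input switches and $r$ output switches, with
$n$ ports each, and $m$ middle switches. One link joins each input switch to
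each middle switch, and one link joins each middle switch to each output
switch. A link carries at most one call. Every switch can copy an incoming
call to any set of its outgoing links or ports.

One link into an output switch serves all the ports that a call wants there.
We therefore record only the switches that a call uses. We identify the middle
switches with the \emph{colors} $[m]=\{1,\ldots,m\}$.

\begin{dfn}
A \emph{call} has an input switch and a nonempty set of output switches, its
\emph{destinations}. Its \emph{fan-out} is the number of its destinations. The
\emph{load} of an input or output switch is the number of calls that use it. A
set of calls is \emph{admissible} if every load is at most $n$.
\end{dfn}

\begin{dfn}
A \emph{routing} gives each call a color at each of its destinations, so that
\begin{enumerate}
\item calls from the same input switch use disjoint sets of colors, and
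\item calls with a common destination have different colors there.
\end{enumerate}
The network is \emph{rearrangeable} if every admissible set of calls has a
routing.
\end{dfn}

\begin{dfn}
Starting from the empty network, an adversary repeatedly issues a call or
releases a live call, always keeping the set of live calls admissible. A
\emph{strategy} colors each call when it is issued, as a function of the entire
history, and never changes these colors. The network is \emph{wide-sense
nonblocking} if some strategy always maintains a routing.
\end{dfn}

Thus all destinations of a call are announced together and released together.
Allowing destinations to join or leave a live call would only strengthen the
adversary, so our lower bound applies to that model too. We have
\begin{equation}\label{eq:trivial}
  n\le\mr(n,r)\le\mw(n,r)\le n^2 .
\end{equation}
For the last inequality, divide $n^2$ colors into $n$ blocks of size $n$, and
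let a call at the $i$th port of its input switch use the $i$th block. At most
$n-1$ colors are busy at each of its destinations.

For rearrangeable networks it is convenient to work with lists.

\begin{dfn}
A \emph{list assignment} gives each call $p$ a set $L(p)\subseteq[m]$, with
disjoint sets for calls from the same input switch. A set $S$ of calls with a
common destination is \emph{deficient} if $|\bigcup_{p\in S}L(p)|<|S|$. A
\emph{circuit} is a minimal deficient set.
\end{dfn}

By Hall's theorem, applied at each output switch, a set of calls has a routing
if and only if it has a list assignment with no deficient set.

\section{Lower Bounds}

We first record the count behind all the lower bounds. It is immediate from
the disjointness of the color sets.

\begin{lem}\label{lem:count}
In a routing or a list assignment, at most $m/(x+1)$ calls from any one input
switch have more than $x$ colors, for every integer $x\ge0$.
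\end{lem}

\subsection{Wide-Sense Nonblocking Networks}

\begin{lem}\label{lem:cover}
Let $1\le x\le t\le m$ be integers. There are sets
$T_1,\ldots,T_J\subseteq[m]$, each of size at most $t$, such that
$J\le(3em/t)^x$ and every set of at most $x$ colors lies in some $T_j$.
\end{lem}
\begin{proof}
Divide $[m]$ into $K=\lceil m/\lfloor t/x\rfloor\rceil$ blocks of size at most
$\lfloor t/x\rfloor$. Then $x\le K\le 2mx/t+1\le3mx/t$. Take all unions of $x$
blocks. There are $\binom Kx\le(eK/x)^x$ of them.
\end{proof}

\begin{prop}\label{prop:adversary}
Let $m\ge n$, let $t$ be an integer with $1\le t<n/3$, and put
$x=\lfloor m/(n-3t)\rfloor$. If $x\le t$ and $r\ge2(3em/t)^{3x}$, then
$\mw(n,r)>m$.
\end{prop}
\begin{proof}
Suppose that some strategy always succeeds with $m$ colors. Take
$T_1,\ldots,T_J$ from Lemma~\ref{lem:cover}, so that $r\ge2J^3$. A call is
\emph{cheap} if it uses at most $x$ colors. Since $m/(x+1)<n-3t$,
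Lemma~\ref{lem:count} gives the following fact.
\begin{equation}\label{eq:cheap}
\text{Among any $n-2t$ live calls from one input switch, more than $t$ are cheap.}
\end{equation}

A \emph{token of type $j$} is a pair $(o,C)$, where $o$ is an output switch and
$C$ is a set of live calls that reach $o$ with colors in $T_j$. Its
\emph{height} is $|C|$. These colors are distinct, so no token has height more
than $t$. To \emph{discard} a token is to release the calls in $C$ and forget
the token.

\medskip\noindent\textbf{The adversary.}
For $c\in\{0,\ldots,t\}^J$ write $|c|=\sum_jc_j$. The following procedure
$\Raise(c)$ returns a token of some type $j$ with height greater than $c_j$.
It holds one token of each type, and $w$ denotes the vector of their current
heights.
\begin{enumerate}
\item Choose $J$ output switches that have load at most $t$ and belong to no
existing token. Make them tokens of types $1,\ldots,J$ and height zero.
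\item While $|c|-|w|>t$, run $\Raise(w)$. Let $j$ be the type of the token that
it returns. If that token has height greater than $c_j$, discard the $J$ held
tokens and return it. Otherwise discard the held token of type $j$ and hold
the new one in its place.
\item Choose an input switch of load at most $t$. Issue $n-2t$ calls from it,
each with the switches of the $J$ held tokens as destinations. Assign each
cheap new call to one index $j$ such that $T_j$ contains all its colors. Choose
a $j$ to which more than $c_j-w_j$ calls are assigned, and add those calls to
the token of type $j$. Release the other new calls, discard the other $J-1$
held tokens, and return the token of type $j$.
\end{enumerate}
The adversary runs $\Raise(t,\ldots,t)$ on the empty network.

\medskip\noindent\textbf{Correctness.}
Assume for now that the required switches exist and that all calls are
admissible. We use induction on $|c|$. Each recursive invocation has
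$|w|<|c|$, so it returns a token higher than the held token of the same type.
Each iteration of Step~2 therefore either returns a suitable token, or
increases $|w|$ while keeping $w\le c$ coordinatewise. So the loop ends. In
Step~3 we have $\sum_j(c_j-w_j)\le t$, and by \eqref{eq:cheap} more than $t$
calls are assigned. Hence the required index $j$ exists, and the returned
token has height greater than $c_j$.

\medskip\noindent\textbf{Resources.}
The outermost argument has sum $Jt$, and the sum drops by at least $t+1$ at
each level of recursion. So at most $J$ invocations are active at once, and at
most $J^2$ tokens exist. We claim that, except in the middle of Step~3,
\begin{enumerate}
\item[(a)] distinct tokens have distinct switches;
\item[(b)] every live call has fan-out $J$ and lies in the call set of exactly
one token;
\item[(c)] for every token $(o,C)$, the load of $o$ is at most $t+|C|$.
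\end{enumerate}
Step~1 and discarding preserve these properties. Step~3 adds load only to the
switches of the current invocation's tokens. It keeps one of these tokens, and
all surviving new calls join that token's call set. So Step~3 preserves them
too. Note that Step~3 contains no recursive invocation.

By (b), at most $J^2t$ calls are live when Step~1 or Step~3 begins, and the
total load of the output switches is at most $J^3t$. Thus fewer than $J^3$
output switches have load greater than $t$. When Step~1 begins, at most
$J^2-J$ switches belong to tokens. Since $r\ge J^3+J^2$, Step~1 can be carried
out. Likewise, fewer than $J^2$ input switches have load greater than $t$, so
Step~3 finds an input switch. By (c), each of its destinations has load at
most $2t$. The $n-2t$ new calls are therefore admissible.

Hence $\Raise(t,\ldots,t)$ returns a token of height greater than $t$, which is
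a contradiction.
\end{proof}

\subsection{Rearrangeable Networks}

The order of magnitude follows from the pigeonhole principle.

\begin{prop}\label{prop:pigeon}
If $1\le k<n$ and $r\ge n^{2(k+1)^2}$, then $\mr(n,r)>(k+1)n/2$.
\end{prop}
\begin{proof}
Let $m=\lfloor(k+1)n/2\rfloor$, so that $n\le m\le n^2$. Place $n$ calls at
each of $2n^{2k}$ input switches. Give every set of $k+1$ calls its own output
switch as a common destination. This takes at most
$(2n^{2k+1})^{k+1}\le r$ output switches, and the calls are admissible.

By Lemma~\ref{lem:count}, any list assignment has at least $n^{2k+1}$ lists of
size at most $k$. Enlarge each of them to a set of exactly $k$ colors. There
are at most $n^{2k}$ such sets, so at least $n\ge k+1$ calls receive the same
one. Any $k+1$ of these calls form a deficient set.
\end{proof}

To locate the jumps we choose the destinations at random. Below, a
\emph{family} of sets may contain repetitions. It is \emph{bad} if, for some
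$j$, it has $j$ members whose union has fewer than $j$ elements. An
\emph{$s$-sample} of a family keeps each member independently with probability
$1/(2s)$.

\begin{lem}\label{lem:random}
Fix $k\ge1$ and $0<\gamma<1$. Let $n\to\infty$, with
$n\le m\le(1-\gamma)(k+1)n$ and $1\le s\le r\le n^{O(1)}$. Suppose that, for
every family of $\lceil\gamma sn\rceil$ subsets of $[m]$ of size $k$, an
$s$-sample is bad with probability at least $1-e^{-q}$. If
$rq/(sn\log n)\to\infty$, then $\mr(n,r)>m$ for large $n$.
\end{lem}
\begin{proof}
Place $n$ calls at each of $s$ input switches. Let every output switch
independently take an $s$-sample of these calls. By the Chernoff bound, some
load exceeds $n$ with probability at most $re^{-n/6}=o(1)$. Calls that receive
no destination are not issued, and we give them empty lists.

Suppose that there is a list assignment with no deficient set. By
Lemma~\ref{lem:count}, we can select $\lceil\gamma sn\rceil$ calls with lists
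of size at most $k$. Enlarge these lists to size exactly $k$. No output switch
then sees a bad sample of the resulting family.

There are at most $(1+m^k)^{sn}=\exp(O(sn\log n))$ ways to select the calls and
their $k$-sets. For each of them, the probability that no output switch sees a
bad sample is at most $e^{-rq}$. By a union bound, with probability $1-o(1)$
the calls are admissible and have no routing.
\end{proof}

For $k=2$ we need the following estimate.

\begin{lem}\label{lem:bicycle}
Fix $0<\gamma<1$ and $\delta>0$, and let $s=\lceil n^\delta\rceil$. Let $G$ be
a loopless multigraph with at most $3n$ vertices and $\lceil\gamma sn\rceil$
edges. Then an $s$-sample of its edges is bad with probability at least
$n^{-1}(\log n)^{-O(1)}$, uniformly in $G$.
\end{lem}
\begin{proof}
Split each vertex of degree $d$ into $\lceil d/s\rceil$ vertices of degree at
most $s$. This leaves at most $5n$ vertices, and a set of edges that is bad
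after the splitting was bad before it. Next, repeatedly delete vertices of
degree less than $\gamma s/10$. This removes at most half of the edges. We may
therefore assume that all degrees lie in $[\gamma s/10,s]$ and that the number
$V$ of vertices lies in $[\gamma n,5n]$.

Let $\ell=\lceil2/\delta\rceil$. A walk is \emph{non-backtracking} if
consecutive edges are distinct. A \emph{triple} is a set of three distinct
non-backtracking walks of length $\ell$ with the same first vertex and the same
last vertex. Each vertex starts at least
$(\gamma s/10-1)^\ell=\Omega(s^\ell)$ such walks, and $s^\ell\ge n^2$. By
convexity, the number of triples is
\[
  \Omega\bigl(V^2(s^\ell/V)^3\bigr)=\Omega(s^{3\ell}/n).
\]

The union $H$ of a triple has more edges than vertices. Otherwise $H$, being
connected, is a tree or has exactly one cycle. In a tree, a non-backtracking
walk is determined by its ends. If $H$ has one cycle, its universal cover is a
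two-way infinite path, the axis, with finite trees attached. Non-backtracking
walks from $u$ to $v$ correspond to paths from a fixed lift of $u$ to the lifts
of $v$. These lifts have distinct projections to the axis. Let $d_u$ and $d_v$
be the distances from $u$ and $v$ to the cycle, and let $z$ be the distance
between the projections of the two ends of such a path. Its length is
$d_u+d_v+z$ if $z>0$, and at most $d_u+d_v$ if $z=0$. So each length occurs at
most twice, which is a contradiction.

Let $X$ count the triples whose edges are all in the sample, and put
$\rho=\Pr[X\ge1]$. The sample is bad when $X\ge1$, so it suffices to bound
$\rho$ from below. We may assume $\rho\le\frac12$. A triple has at most $3\ell$
edges, so $\E X=\Omega(1/n)$.

Let $\nu$ be the largest number of edge-disjoint triples in the sample. By the
inequality of van den Berg and Kesten~\cite{bk}, increasing events in a product
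measure occur on disjoint sets of coordinates with probability at most the
product of their probabilities. Hence $\Pr[\nu\ge j]\le\rho^j$, and
$\E\nu\le2\rho$.

Let $\Delta=\lceil\log n\rceil$. The sample has maximum degree at most
$\Delta$, except with probability at most $5n/\Delta!=n^{-\omega(1)}$. When it
does, each edge lies in $O(\Delta^{4\ell})$ sampled triples: the first vertex
is within distance $\ell$ of the edge, and it starts at most $\Delta^\ell$
walks. Every sampled triple shares an edge with one of $\nu$ disjoint triples,
so $X=O(\nu\Delta^{4\ell})$. In all cases $X\le n^{O(1)}$. Therefore
\[
  \Omega(1/n)\le\E X\le O(\rho\Delta^{4\ell})+n^{-\omega(1)},
\]
which gives the bound on $\rho$.
\end{proof}

\begin{prop}\label{prop:jumps}
Fix an integer $k\ge1$ and let $r=n^{a+o(1)}$. If $a>k^2-1$, or if $k=2$ and
$a>2$, then $\mr(n,r)\ge(k+1-o(1))n$.
\end{prop}
\begin{proof}
Fix a small $\gamma>0$ and let $m=\lfloor(1-\gamma)(k+1)n\rfloor$.

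Suppose that $a>k^2-1$, and put $s=\lceil2km^k/(\gamma n)\rceil=O(n^{k-1})$.
From a family of $\lceil\gamma sn\rceil$ sets of size $k$, repeatedly remove
groups of $k+1$ equal sets. At most $km^k\le\gamma sn/2$ sets remain, so there
are at least $\gamma sn/(2k+2)$ groups. A sample containing a whole group is
bad, and the groups are sampled independently. We may thus take
\[
  q=\frac{\gamma sn}{2k+2}\,(2s)^{-(k+1)},
  \qquad\text{for which}\qquad
  \frac{rq}{sn\log n}=\Omega\!\left(\frac{r}{n^{k^2-1}\log n}\right)\to\infty .
\]

Suppose instead that $k=2$ and $a>2$. Put $\delta=(a-2)/2$ and
$s=\lceil n^\delta\rceil$. By Lemma~\ref{lem:bicycle} we may take
$q=n^{-1-o(1)}$, and then $rq/(sn\log n)=n^{\delta-o(1)}\to\infty$.

In both cases $s\le r$ for large $n$, and Lemma~\ref{lem:random} gives
$\mr(n,r)>m$. Since $\gamma$ was arbitrary, the proposition follows.
\end{proof}

\section{Upper Bounds}

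We use two schemes, one for each kind of network. Both divide the colors into
disjoint sets, which we call \emph{palettes}.

\subsection{The Reserve Scheme}

\begin{prop}\label{prop:reserve}
As $r\to\infty$, we have $\mw(n,r)\le(\frac12+o(1))n\lambda$, uniformly in $n$.
\end{prop}
\begin{proof}
Fix $0<\eps<1$, let $r$ be large, and set
\[
  h=\left\lceil\left(\tfrac12+\eps\right)\lambda\right\rceil,\qquad
  u=\lceil1/\eps\rceil+1,\qquad
  \theta=(\eps h)^{-h}=r^{-1/2-\eps+o(1)} .
\]
Take $h$ main palettes of size $n-1+\lceil\eps n\rceil$ and one reserve palette
of size $(u+1)n$. The strategy routes every call so that
\begin{enumerate}
\item[(a)] it uses at most one color from each main palette and at most $u$
reserve colors;
\item[(b)] it uses reserve colors at no more than a $2\theta$ fraction of its
destinations.
\end{enumerate}
These are properties of individual calls, so releases preserve them. We show
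that a new call can always be routed in this way.

By (a), at least $\eps n$ colors of each main palette, and at least $n$ reserve
colors, are free at the input switch of the new call. Choose one such color
from each main palette, independently and uniformly. A destination is
\emph{missed} if all $h$ chosen colors are busy there. If $b_i$ colors of the
$i$th main palette are busy at a destination, then $\sum_ib_i<n$. By the
AM--GM inequality, that destination is missed with probability at most
\[
  \prod_{i=1}^h\frac{b_i}{\eps n}\le\left(\frac1{\eps h}\right)^h=\theta .
\]

An output switch is \emph{crowded} if more than $r^{-\eps}n$ reserve colors are
busy there. The fan-outs of the live calls sum to at most $rn$. By (b), at most
$2\theta r^{1+\eps}$ output switches are crowded. So the probability that some
crowded destination is missed is at most
\[
  2\theta^2r^{1+\eps}=r^{-\eps+o(1)}<\tfrac12 .
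\]
By Markov's inequality, the probability that more than a $2\theta$ fraction of
the destinations are missed is at most $\frac12$. Fix a choice for which
neither event occurs. Serve each destination that is not missed with a chosen
color that is free there.

Now choose $u$ reserve colors independently and uniformly from those free at
the input switch. A missed destination is not crowded, so all $u$ colors are
busy there with probability at most $r^{-\eps u}<1/r$. Some choice therefore
serves every missed destination. The resulting route satisfies (a) and (b).

The scheme uses at most $((1+\eps)h+u+1)n$ colors, and $\eps$ was arbitrary.
\end{proof}

\subsection{The Random List Scheme}

Fix an admissible set of calls. Take $k$ palettes of size $n'\ge n$, and put
$M=kn'$. For each input switch and each palette, independently choose a
uniformly random injection from the calls of the switch into the palette. The
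list of a call consists of its $k$ images. This is a list assignment, and each
deficient set has between $k+1$ and $n$ calls.

\begin{lem}\label{lem:hall}
Let $k\ge3$ and $k<j\le n$. The expected number $E_j$ of deficient sets of size
$j$ at a given output switch satisfies
\[
  E_j\le\binom nj\binom M{j-1}\left(\frac jM\right)^{kj}
  \le\left[\frac{e^2}k\left(\frac jM\right)^{k-2}\right]^j .
\]
\end{lem}
\begin{proof}
Fix $j$ calls and a set $B$ of $j-1$ colors, of which $b_i$ are in the $i$th
palette. Calls from one input switch draw colors without replacement, and
different switches are independent. So all $j$ lists lie in $B$ with
probability at most $\prod_i(b_i/n')^j\le(j/M)^{kj}$. This proves the first
inequality. For the second, use $\binom nj\le(eM/(kj))^j$ and
$\binom M{j-1}\le\binom Mj\le(eM/j)^j$.
\end{proof}

\begin{prop}\label{prop:lists}
If $k\ge15$ and $r\le n^{k(k-2)}$, then $\mr(n,r)\le kn$.
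\end{prop}
\begin{proof}
Take $n'=n$. The function $y\mapsto(y/M)^y$ decreases on $(0,M/e]$, so
$(j/M)^j\le n^{-k}$ for $k<j\le n$. Also $e^2/k<\frac12$. Hence
$\sum_jE_j<n^{-k(k-2)}$ at each output switch. The expected total number of
deficient sets is less than one.
\end{proof}

\subsection{Repairing the Lists}

To reach the thresholds in Theorem~\ref{thm:offline}, we allow some deficient
sets and repair them with extra colors. Fix $\eps>0$ and take
$n'=\lceil(1+\eps)n\rceil$. Implied constants in this subsection may depend on
$k$, $\eps$ and $\delta$. We use the following property of the random lists.
\begin{quote}
$(*)$ Condition on the lists of any set of calls other than $p$, of which $u$
come from the input switch of $p$. Then the $k$ colors of $p$ are independent,
and each takes any given value with probability at most
$1/(n'-u)\le1/(\eps n)$.
\end{quote}

\subsubsection{Two colors per call}

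\begin{prop}\label{prop:two}
If $r=o(n^2)$, then $\mr(n,r)\le(2+o(1))n$.
\end{prop}
\begin{proof}
Take $k=2$ and regard the lists as edges between the two palettes. By
minimality, a circuit with $j$ calls is a connected multigraph with $j-1$
vertices and minimum degree at least two. Its degrees sum to $2(j-1)+2$, so at
most two are odd. It therefore has an Euler trail
$v_0,p_1,v_1,\ldots,p_j,v_j$. For exactly two indices $i$, both at least $2$,
the vertex $v_i$ has appeared earlier in the trail.

We bound the expected number of such trails at one output switch. There are at
most $2j^2n$ choices for the palette of $v_0$, the two indices, and $p_1$. Now
choose $p_2,p_3,\ldots$ and expose their lists in turn. Suppose that the input
switch $\sigma$ has $n_\sigma$ calls at this output switch, and that $u_\sigma$
of them are among $p_1,\ldots,p_{i-1}$. By $(*)$, the expected number of
choices of $p_i$ whose list contains $v_{i-1}$ is at most
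\[
  \sum_\sigma\frac{n_\sigma-u_\sigma}{n'-u_\sigma}
  \le\sum_\sigma\frac{n_\sigma}{n'}\le\frac1{1+\eps}.
\]
At each of the two special indices, the other color of $p_i$ must be one of at
most $j$ earlier vertices. This contributes a further factor of at most
$j/(\eps n)$. The expected number of circuits at the output switch is thus at
most
\[
  \sum_{j\ge3}2j^2n\,(1+\eps)^{-(j-1)}\left(\frac j{\eps n}\right)^2=O(1/n).
\]

Some outcome therefore has $O(r/n)=o(n)$ circuits in total. Mark one call in
each circuit, and give each marked call a new color of its own, to be used at
all its destinations. The unmarked calls contain no circuit, so they can be
routed from their lists. We have used $2n'+o(n)$ colors, and $\eps$ was
arbitrary.
\end{proof}

\subsubsection{Three or more colors per call}

Here there can be far more than $n$ circuits, so different input switches must
share the extra colors. We show that the repairs can be spread thinly over the
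input switches.

\begin{prop}\label{prop:three}
Fix an integer $k\ge3$ and $\delta>0$. If $r\le n^{k^2-1-2\delta}$, then
$\mr(n,r)\le(k+o(1))n$.
\end{prop}
\begin{proof}
A call is \emph{heavy} if its fan-out exceeds $F=n^{k^2-k-\delta}$, and
\emph{light} otherwise. There are at most $rn/F\le n^{k-\delta}$ heavy calls. A
call $p$ is \emph{suspect} if one of the following holds.
\begin{enumerate}
\item[(i)] It is heavy, and another heavy call has the list $L(p)$.
\item[(ii)] It is light, and $k$ other calls at one of its destinations have the
list $L(p)$.
\item[(iii)] It is light, and for some color $c$, there are $k+1$ other calls at
one of its destinations whose lists lie in $L(p)\cup\{c\}$.
\end{enumerate}

Every circuit of size $k+1$ or $k+2$ contains a suspect call. Indeed, a light
member of such a circuit satisfies (ii) or (iii). Moreover, the circuit covers
at most $k+1$ colors, and every list has one color from each palette. So it
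has at most two distinct lists. If all its members are heavy, two of them
satisfy (i).

We show that each of the following events has probability $1-o(1)$.
\begin{enumerate}
\item[(A)] No deficient set has more than $k^2$ calls.
\item[(B)] At most $\eps n/2$ deficient sets have between $k+3$ and $k^2$ calls.
\item[(C)] Every input switch has at most $\eps n/2$ suspect calls.
\end{enumerate}

For (A), Lemma~\ref{lem:hall} gives
$E_j\le(e^2j/(9n))^j\le(0.83)^j(j/n)^{k^2+1}$ for $k^2<j\le n$. The sum over
all $j$ and all output switches is $O(rn^{-k^2-1})=o(1)$.

For (B), the first bound of Lemma~\ref{lem:hall} gives
$E_j=O(n^{-1-(k-2)j})$ for $j\le k^2$. The expected number of sets in question
is
\[
  O\bigl(rn^{-1-(k-2)(k+3)}\bigr)=O\bigl(n^{4-k-2\delta}\bigr)=o(n),
\]
and Markov's inequality applies.

For (C), define a \emph{witness} for $p$ to be a set of other calls, together
with prescribed lists for them, as in (i), (ii) or (iii). Give a witness with
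$w$ calls the weight $(\eps n)^{-kw}$. For any fixed value of $L(p)$, the total
weights of the witnesses of the three kinds are
\[
  O\bigl(n^{k-\delta}n^{-k}\bigr),\qquad
  O\bigl(Fn^kn^{-k^2}\bigr),\qquad
  O\bigl(FMn^{k+1}n^{-k(k+1)}\bigr).
\]
Each of these is $O(n^{-\delta})$.

Let $g=\lceil k^2/\delta\rceil$. Take distinct calls $p_1,\ldots,p_g$ from one
input switch, and condition on their lists, which are pairwise disjoint. Each
list in a witness for $p_i$ shares at least $k-1>k/2$ colors with $L(p_i)$. So
if witnesses for all the $p_i$ occur together, their sets of calls are pairwise
disjoint and contain none of $p_1,\ldots,p_g$. By $(*)$, any given such tuple
of witnesses occurs with probability at most the product of its weights. Hence
\[
  \Pr[p_1,\ldots,p_g\text{ are all suspect}]=O(n^{-\delta g})=O(n^{-k^2}).
\]
If $Z$ is the number of suspect calls at the input switch, it follows that
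$\E\binom Zg=O(n^{g-k^2})$. So $\Pr[Z>\eps n/2]=O(n^{-k^2})$, and a union bound
over the input switches proves (C).

Fix an outcome satisfying (A), (B) and (C). Mark every suspect call, and one
call in each circuit of size at least $k+3$. Then every circuit contains a
marked call, and every input switch has at most $\eps n$ marked calls.
Introduce $k^2\lfloor\eps n\rfloor$ new colors. Add $k^2$ of them to the list
of each marked call, using disjoint sets within each input switch.

Suppose that a set $S$ is deficient for the enlarged lists. Then it was
deficient for the original lists. So $|S|\le k^2$, and $S$ contains a circuit
of the original lists and hence a marked call. That call alone has more than
$k^2$ colors, which is a contradiction. The calls thus have a routing with at
most $kn'+k^2\eps n$ colors, and $\eps$ was arbitrary.
\end{proof}

\subsection{Tightness of the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
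The upper bounds follow from \eqref{eq:trivial} and
Proposition~\ref{prop:reserve}. Bounded values of $r$ are covered because
$\mw$ is nondecreasing in $r$.

For the lower bounds, note that $\lambda^\lambda\le(\log r)^\lambda=r$ when
$r\ge16$. Let $\mu=\min\{n,\lambda\}$ and $m=\lfloor n\mu/100\rfloor$. If
$m<n$, then $\mw>m$ by \eqref{eq:trivial}. Otherwise $\mu\ge100$, and we take
$t=\lfloor n/6\rfloor\ge n/7$ in Proposition~\ref{prop:adversary}. Then
$x\le\mu/50\le t$ and $3em/t\le\lambda$, so
$2(3em/t)^{3x}\le2r^{3/50}\le r$. In both cases $\mw>n\mu/100$.

Now let $r\to\infty$ and $n/\lambda\to\infty$. Fix a small $\delta>0$, and take
$m=\lfloor(\frac13-\delta)n\lambda\rfloor$ and $t=\lfloor\delta n/2\rfloor$.
Then
\[
  3x\le\frac{1-3\delta}{1-3\delta/2}\,\lambda\le(1-\delta)\lambda
  \qquad\text{and}\qquad 3em/t=O(\lambda).
\]
Eventually $m\ge n$, $x\le t$ and $2(3em/t)^{3x}\le r^{1-\delta+o(1)}\le r$.
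Proposition~\ref{prop:adversary} gives $\mw>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $y=\sqrt{\log r/\log n}$. The general upper bound follows from
\eqref{eq:trivial} and Proposition~\ref{prop:lists} with
$k=15+\lceil y\rceil$. If $y<2\sqrt2$, the general lower bound follows from
\eqref{eq:trivial}. Otherwise it follows from Proposition~\ref{prop:pigeon}
with $k+1=\min\{n,\lfloor y/\sqrt2\rfloor\}$.

Let $r=n^{a+o(1)}$. Proposition~\ref{prop:jumps} applies with
$k=\kappa(a)-1$ and gives $\mr\ge(\kappa(a)-o(1))n$. If $a<2$, the matching
upper bound is Proposition~\ref{prop:two}. If $a>2$, then $\kappa(a)\ge3$ and
$a<\kappa(a)^2-1$, so Proposition~\ref{prop:three} applies with $k=\kappa(a)$.
\end{proof}

\section{Conclusion and Open Questions}

We determined the order of the number of middle switches that a three-stage
Clos network needs for multicast, with and without rerouting. When $r$ is a
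fixed positive power of $n$, rerouting saves a factor of
$\Theta(\log n/\log\log n)$. Three finer questions remain.

\subsection{The leading constant without rerouting}

Our adversary needs about $J^3$ switches, because it holds up to $J^2$ tokens
and their calls have fan-out $J$. Our strategy exploits the fan-out needed to
crowd an output switch, but it makes no attempt to force a deep recursion. Can
a strategy do so, and thereby reach the constant $\frac13$?

\subsection{Behavior at the jumps}

Theorem~\ref{thm:offline} does not give the leading constant when
$r=n^{2+o(1)}$, or when $r=n^{k^2-1+o(1)}$ with $k\ge3$. How wide are these
transitions, and does $\mr/n$ take non-integer limiting values inside them?

\subsection{Limited rerouting}

Suppose that $r=n$ and $m=O(n)$. Our results show that rerouting is necessary,
and that it is sufficient once $m\ge(2+\eps)n$. How many live calls must be
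moved for each arrival?

\begin{thebibliography}{99}

\bibitem{benes} V.~E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{bk} J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.} 22, 1985.

\bibitem{clos} C.~Clos.
A study of non-blocking switching networks.
\emph{Bell Syst. Tech. J.} 32, 1953.

\bibitem{ffp} P.~Feldman, J.~Friedman and N.~Pippenger.
Wide-sense nonblocking networks.
\emph{SIAM J. Discrete Math.} 1, 1988.

\bibitem{fpss} D.~Fotakis, R.~Pagh, P.~Sanders and P.~Spirakis.
Space efficient hash tables with worst case constant access time.
\emph{Theory Comput. Syst.} 38, 2005.

\bibitem{hwang72} F.~K. Hwang.
Rearrangeability of multi-connection three-stage Clos networks.
\emph{Networks} 2, 1972.

\bibitem{survey} F.~K. Hwang.
A survey of nonblocking multicast three-stage Clos networks.
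\emph{IEEE Commun. Mag.} 41(10), 2003.

\bibitem{hl} F.~K. Hwang and S.-C. Liaw.
On nonblocking multicast three-stage Clos networks.
\emph{IEEE/ACM Trans. Netw.} 8, 2000.

\bibitem{kkp} D.~G. Kirkpatrick, M.~Klawe and N.~Pippenger.
Some graph-colouring theorems with applications to generalized connection
networks. \emph{SIAM J. Algebraic Discrete Methods} 6, 1985.

\bibitem{kmw} A.~Kirsch, M.~Mitzenmacher and U.~Wieder.
More robust hashing: cuckoo hashing with a stash.
\emph{SIAM J. Comput.} 39, 2009.

\bibitem{mj} G.~M. Masson and B.~W. Jordan.
Generalized multi-stage connection networks.
\emph{Networks} 2, 1972.

\bibitem{pr} R.~Pagh and F.~F. Rodler.
Cuckoo hashing.
\emph{J. Algorithms} 51, 2004.

\bibitem{ph} M.~S. Paterson and C.~E. Hewitt.
Comparative schematology.
In \emph{Record of the Project MAC Conference on Concurrent Systems and
Parallel Computation}, 1970.

\bibitem{shimizu} T.~Shimizu.
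Nonblocking multicast networks for transporting stream media.
\emph{SMPTE Motion Imaging J.} 128(4), 2019.

\bibitem{twh} K.-H. Tsai, D.-W. Wang and F.~K. Hwang.
Lower bounds for wide-sense nonblocking Clos network.
\emph{Theoret. Comput. Sci.} 261, 2001.

\bibitem{ym91} Y.~Yang and G.~M. Masson.
Nonblocking broadcast switching networks.
\emph{IEEE Trans. Comput.} 40, 1991.

\bibitem{ym99} Y.~Yang and G.~M. Masson.
The necessary conditions for Clos-type nonblocking multicast networks.
\emph{IEEE Trans. Comput.} 48, 1999.

\bibitem{yw} Y.~Yang and J.~Wang.
A new design for wide-sense nonblocking multicast switching networks.
\emph{IEEE Trans. Commun.} 53, 2005.

\end{thebibliography}

\end{document}
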